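\documentclass{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Divided differences and products of real linear functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short inductive proof that a product of $n$ linear functionals of norm one on a real Euclidean space has norm at least $n^{-n/2}$. This contains Frenkel's lower bound and is best possible. The proof uses only the two roots of a quadratic equation and the inequality $e^{z-1}\ge z$. The same induction yields the Gaussian product inequality for equal exponents $p\ge1$.
\end{abstract}

\section*{-1. Introduction}

Our goal is a simple proof of the main theorem of Frenkel [F, Theorem 2.3], which bounds the norm of a product of real linear functionals from below. Section 0 recalls the two classical ideas behind the argument. In Section~\ref{new}, we prove two inequalities for polynomials whose leading form is a product of linear factors. Allowing arbitrary terms of lower degree makes it possible to remove the factors one at a time. In Section~\ref{prod}, we deduce Frenkel's bound, with the sharp constant first obtained by Mart\'{\i}nez and Ortega-Moreno [MO1]. The paper ends with the history of the problem and a comparison with the earlier proofs.

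The whole proof of the main result, Theorem~\ref{polar}, consists of the induction in Subsection~\ref{max} and the few lines following the statement of that theorem.

\section*{0. Old facts on leading terms and on Boole's map}

Chebyshev proved that a monic polynomial of degree $n\ge1$ has absolute value at least $2^{1-n}$ somewhere on $[-1,1]$, whatever its other coefficients are. Our inequalities are of the same kind: only the terms of top degree are prescribed.

Boole [Bo] proved that, for $c>0$, the two-to-one map $s\mapsto s-c/s$ preserves Lebesgue measure on the line. Its analogue in several variables,
\begin{equation}\label{boole}
\xi\mapsto\xi-\sum_{i=1}^n\frac{c_ix_i}{(x_i,\xi)},
\end{equation}
where the $x_i$ are given unit vectors and $c_i>0$, lies behind the recent work on our problem. For $c_i=1$, its zeros are the critical points of $\prod(x_i,\xi)$ on the sphere $|\xi|^2=n$, away from the hyperplanes $(x_i,\xi)=0$. In one form or another, [MO1, GOP, OG, MO2, Am] all take weighted sums over the preimages of a point under \eqref{boole}. We borrow from them the idea of using such a map, but we need only its one-variable case. No result of these papers is used in our proofs.

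\section{New inequalities on polynomials with a given leading form}\label{new}

The \emph{leading form} of a nonzero polynomial is its homogeneous part of highest degree. Throughout this section, $n\ge0$ and $x_1,\dots,x_n$ are unit vectors in $\R^d$, not necessarily independent or distinct. An empty product is $1$.

\subsection{Maxima}\label{max}

\begin{theorem}\label{sup}
If $F$ is a real polynomial on $\R^d$ with leading form $\prod_{i=1}^n(x_i,\xi)$, then there is a point $\xi\in\R^d$ where
$$F(\xi)^2\ge e^{|\xi|^2-n}.$$
\end{theorem}

\begin{proof}
We use induction on $n$. If $n=0$, then $F=1$ and we take $\xi=0$.

Let $n\ge1$. Choose orthonormal coordinates $\xi=(t,y)\in\R\times\R^{d-1}$ with $(x_n,\xi)=t$. For real $t$, let $a>0>b$ be the two solutions $s$ of
$$s-1/s=t,$$
and put
\begin{equation}\label{Q}
Q(t,y)=\frac{F(a,y)-F(b,y)}{a-b}.
\end{equation}
Both roots satisfy $s^2=ts+1$, so the quotients $q_k=(a^k-b^k)/(a-b)$ satisfy
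$$q_0=0,\qquad q_1=1,\qquad q_{k+1}=tq_k+q_{k-1}.$$
Hence, for $k\ge1$, $q_k$ is a monic polynomial in $t$ of degree $k-1$. Now $Q$ arises from $F$ by replacing each power $t^k$ with $q_k$, and the leading form of $F$ is divisible by $t$. Therefore $Q$ is a polynomial with leading form $\prod_{i=1}^{n-1}(x_i,\xi)$.

By the induction hypothesis, there is a point $(t,y)$ where
$$Q(t,y)^2\ge e^{t^2+|y|^2-n+1}.$$
At this point, \eqref{Q} gives $|F(a,y)|+|F(b,y)|\ge(|a|+|b|)\,|Q(t,y)|$. So one of the two roots, call it $s$, has $|F(s,y)|\ge|s|\,|Q(t,y)|$. Since $t^2=s^2-2+s^{-2}$, we get
$$F(s,y)^2\ \ge\ s^2e^{s^{-2}-1}\cdot e^{s^2+|y|^2-n}\ \ge\ e^{s^2+|y|^2-n},$$
the last step being $e^{z-1}\ge z$ with $z=s^{-2}$. Thus $\xi=(s,y)$ is as required.
\end{proof}

\noindent{\bf Remark.} The proof tells us where to look for $\xi$. Start at the origin. For $k=1,\dots,n$ in turn, replace the current point $\xi$ by $\xi+x_k/s$, where $s$ is either solution of $s-1/s=(x_k,\xi)$. At least one of the $2^n$ resulting walks ends at a suitable point.

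\subsection{Moments}

This subsection is not needed for Theorem~\ref{polar}. It shows that the same induction also proves the Gaussian inequality through which Frenkel reached his bound, and the one that he conjectured.

We write $E$ for expectation when $\xi=(\xi_1,\dots,\xi_d)$ is a standard Gaussian vector, and we put $m_p=E|\xi_1|^p$.

\begin{theorem}\label{mom}
If $F$ is a real polynomial on $\R^d$ with leading form $\prod_{i=1}^n(x_i,\xi)$, and $p\ge1$, then
$$E|F|^p\ge m_p^n.$$
If $p>1$ and equality holds, then the $x_i$ are pairwise orthogonal.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$, and choose coordinates as before. Fix $c>0$, let $a>0>b$ be the solutions of $s-c/s=t$, and define $Q_c$ by \eqref{Q}. The recurrence is now $q_{k+1}=tq_k+cq_{k-1}$, so $Q_c$ again has leading form $\prod_{i=1}^{n-1}(x_i,\xi)$.

Differentiating $a+b=t$ and $ab=-c$ with respect to $t$, we find $a'=a/(a-b)$ and $b'=-b/(a-b)$. These numbers are positive and add up to $1$, and
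$$Q_c(t,y)=a'\,\frac{F(a,y)}a+b'\,\frac{F(b,y)}b.$$
By convexity,
\begin{equation}\label{conv}
|Q_c(t,y)|^p\le a'\left|\frac{F(a,y)}a\right|^p+b'\left|\frac{F(b,y)}b\right|^p.
\end{equation}
As $t$ runs over $\R$, the root $a$ runs over the positive half-line and $b$ over the negative one. Substituting $s=a$ in the first term and $s=b$ in the second, we obtain
$$\int_\R|Q_c(t,y)|^pe^{-t^2/2}\,dt\le\int_\R\left|\frac{F(s,y)}s\right|^pe^{-s^2/2+c-c^2/(2s^2)}\,ds.$$
Take the expectation in $y$ and apply the induction hypothesis to $Q_c$. This gives
$$e^{-c}m_p^{n-1}\le E\left(|F|^p\,|\xi_1|^{-p}e^{-c^2/(2\xi_1^2)}\right).$$
Multiply by $c^{p-1}$ and integrate over $c>0$, putting $c=r|\xi_1|$ on the right. The result is
$$\Gamma(p)\,m_p^{n-1}\le I_p\cdot E|F|^p,\qquad\text{where}\quad I_p=\int_0^\infty r^{p-1}e^{-r^2/2}\,dr.$$
For $n=1$ and $F=\xi_1$, every step is an equality, so $\Gamma(p)=I_pm_p$. Hence $E|F|^p\ge m_p^n$.

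Suppose that $p>1$ and $E|F|^p=m_p^n$. Then \eqref{conv} is an equality for almost all $(c,t,y)$, and so for all of them by continuity. Strict convexity gives $F(a,y)/a=F(b,y)/b$ for all $a>0>b$ and all $y$. Thus $F$ has degree $1$ in the first variable, and so has its leading form. This means that $x_i\perp x_n$ for all $i<n$. Any of the vectors could have played the role of $x_n$, so they are pairwise orthogonal.
\end{proof}

\begin{cor}\label{gpi}
Let $X_1,\dots,X_n$ be centered and jointly Gaussian, and let $p\ge1$. Then
$$E|X_1\cdots X_n|^p\ge E|X_1|^p\cdots E|X_n|^p.$$
For $p>1$, the two sides are equal exactly when the $X_i$ are independent or some $X_i$ vanishes almost surely.
\end{cor}

\begin{proof}
Equality is clear in the two cases named. If no $X_i$ vanishes almost surely, rescale so that $X_i=(x_i,\xi)$ with $|x_i|=1$, and apply Theorem~\ref{mom} to $F=\prod(x_i,\xi)$. Orthogonality of the $x_i$ is the same as independence of the $X_i$.
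\end{proof}

The case $p=2$ is [F, Theorem 2.1]. The case of all even $p$ is equivalent, by the Wick formula, to the hafnian inequality [F, Conjecture 1.5], which was first proved by Ouimet and Greaves [OG].

\section{Products of real linear functionals}\label{prod}

For a function $f$ on a real inner product space, $\|f\|$ denotes the supremum of $|f|$ over the unit vectors. As in [F], the space may have infinite dimension and the norms may be infinite, with $0\cdot\infty=0$.

\begin{theorem}\label{polar}
Any $n\ge1$ linear functionals $f_1,\dots,f_n$ on a real inner product space satisfy
$$\|f_1\cdots f_n\|\ \ge\ \frac{\|f_1\|\cdots\|f_n\|}{\sqrt{n^n}}\ \ge\ \frac{\|f_1\|\cdots\|f_n\|}{\sqrt{n(n+2)\cdots(3n-2)}}.$$
\end{theorem}

\begin{proof}
Only the first inequality needs proof, and we may assume that no $f_i$ is zero. If the space is $\R^d$, rescale so that $f_i(\xi)=(x_i,\xi)$ with $|x_i|=1$. By Theorem~\ref{sup} and $e^{z-1}\ge z$, the product $F=f_1\cdots f_n$ satisfies
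$$F(\xi)^2\ge\left(e^{|\xi|^2/n-1}\right)^n\ge\left(|\xi|^2/n\right)^n$$
at some point $\xi$. Here $F(\xi)\ne0$, so $\xi\ne0$, and $F(\xi/|\xi|)^2\ge n^{-n}$ by homogeneity.

In general, take any unit vectors $v_1,\dots,v_n$. The finite-dimensional case, applied to their span, gives $\|f_1\cdots f_n\|\ge n^{-n/2}\prod|f_i(v_i)|$. Now take the supremum over the $v_i$.
\end{proof}

The coordinate functionals on $\R^n$ show that $n^n$ cannot be replaced by a smaller number.

The question whether $n^n$ suffices goes back to Ben\'{\i}tez, Sarantopoulos and Tonge [BST]. Arias-de-Reyna [A] settled the complex case. In the real case, R\'ev\'esz and Sarantopoulos [RS] obtained $(2n)^n/4$, and Frenkel [F] obtained $n(n+2)\cdots(3n-2)$. His proof combines the Wick formula, a hafnian inequality proved in the symmetric tensor algebra, Marcus's inequality on permanents, and integration in polar coordinates. Malicet, Nourdin, Peccati and Poly [MNPP] replaced the first three ingredients by the spectral decomposition of the Ornstein--Uhlenbeck operator.

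The constant $n^n$ was reached in 2026 by Mart\'{\i}nez and Ortega-Moreno [MO1], by means of the Euler--Jacobi vanishing theorem. Extensions and further proofs followed in [GOP, OG, MO2]. The closest earlier work, and the simplest earlier proof of the sharp bound that we know, is that of Ambrus [Am], who distills [OG] and [MO2]. He reduces to a nonsingular Gram matrix and uses Lagrange multipliers to solve a system of $n$ quadratic equations in each of the $2^n$ orthants. He then proves a determinant identity for pairs of solutions, and derives from it an interpolation formula in the $2^n$-dimensional space of multi-affine polynomials.

The proof above treats one factor and one quadratic equation at a time. It needs no nondegeneracy assumption, optimization, determinant, dimension count or integration. To our knowledge, this induction is new, and so is the admission of lower-order terms in Theorem~\ref{sup} and, for $p\ne2$, in Theorem~\ref{mom}. The earlier methods do give two things that we have not derived here: a unit vector $\xi$ with $\sum(x_i,\xi)^{-2}\le n^2$ [MO1, Am], and Corollary~\ref{gpi} with arbitrary positive exponents, not necessarily equal [OG].

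\section*{References}

\noindent
[A] J.\ Arias-de-Reyna, Gaussian variables, polynomials and permanents, Linear Algebra Appl.\ 285 (1998), 107--114.

\medskip\noindent
[Am] G.\ Ambrus, An elementary solution of the polarization problem, arXiv:2609.31124 (2026).

\medskip\noindent
[BST] C.\ Ben\'{\i}tez, Y.\ Sarantopoulos, A.\ Tonge, Lower bounds for norms of products of polynomials, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 124 (1998), 395--408.

\medskip\noindent
[Bo] G.\ Boole, On the comparison of transcendents, with certain applications to the theory of definite integrals, Philos.\ Trans.\ Roy.\ Soc.\ London 147 (1857), 745--803.

\medskip\noindent
[F] P.\ E.\ Frenkel, Pfaffians, hafnians and products of real linear functionals, Math.\ Res.\ Lett.\ 15 (2008), 351--358; arXiv:0704.0028.

\medskip\noindent
[GOP] D.\ Galicer, O.\ Ortega-Moreno, D.\ Pinasco, Strong polarization and entropy, arXiv:2606.02567 (2026).

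\medskip\noindent
[MNPP] D.\ Malicet, I.\ Nourdin, G.\ Peccati, G.\ Poly, Squared chaotic random variables: new moment inequalities with applications, J.\ Funct.\ Anal.\ 270 (2016), 649--670; arXiv:1503.02154.

\medskip\noindent
[MO1] \'A.\ D.\ Mart\'{\i}nez, O.\ Ortega-Moreno, Polarization problems and Coxeter systems, arXiv:2605.28744 (2026).

\medskip\noindent
[MO2] \'A.\ D.\ Mart\'{\i}nez, O.\ Ortega-Moreno, Aomoto interpolation and Coxeter systems, arXiv:2607.24566 (2026).

\medskip\noindent
[OG] F.\ Ouimet, D.\ Greaves, A proof of the strong Gaussian product inequality conjecture, arXiv:2609.20234 (2026).

\medskip\noindent
[RS] Sz.\ Gy.\ R\'ev\'esz, Y.\ Sarantopoulos, Plank problems, polarization and Chebyshev constants, J.\ Korean Math.\ Soc.\ 41 (2004), 157--174.

\end{document}
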